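\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf Claim #1:} {\it #2}\par\smallskip\noindent\ignorespaces}

\title[A short proof of a tournament partition theorem]{A short proof of the tournament partition theorem of K\"uhn, Osthus and Townsend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To answer questions of Thomassen and of Song, K\"uhn, Osthus and Townsend proved that a tournament on $n$ vertices with connectivity $10^7k^6t^2m\log(ktm)$, where $m\geq t\geq 2$, has $t$ disjoint sets of at most $n/m$ vertices, each of which stays strongly $k$-connected whichever of the remaining vertices are added to it. We give a short proof, in which connectivity $O(km\log(km))$ is enough. It rests on the following result, whose bound is best possible up to the constant: every strongly $10^5r\log r$-connected tournament has a partition into $r$ sets, all of whose supersets induce strongly connected tournaments.
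\end{abstract}

\maketitle

\section{Introduction}
\subsection{Partitions into highly connected subtournaments}
A tournament $T$ is \textit{strongly connected} if each of its vertices can be reached from every other one along a directed path. It is \textit{strongly $k$-connected} if it has more than $k$ vertices and $T-S$ is strongly connected whenever $|S|<k$. Thomassen (see~\cite{Reid}) asked whether sufficiently high connectivity forces a partition of $T$ into $t$ strongly $k$-connected subtournaments. K\"uhn, Osthus and Townsend showed that it does, as a consequence of the following theorem.

\begin{theorem}[{\cite[Theorem 1.5]{KOT}}]\label{KOT theorem}
Suppose that $k,m,t$ are positive integers with $m\geq t\geq 2$, and that $T$ is a strongly $10^7k^6t^2m\log(ktm)$-connected tournament of order $n$. Then there are disjoint sets $V_1,\dots,V_t\subseteq V(T)$ such that, for each $j$,
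\begin{enumerate}[{\rm (i)}]
\item $|V_j|\leq n/m$,
\item $T[V_j\cup R]$ is strongly $k$-connected whenever $R\subseteq V(T)\setminus\bigcup_{i=1}^tV_i$ and $|V_j\cup R|>k$.
\end{enumerate}
\end{theorem}

Several authors have since developed their method. Kang and Kim~\cite{KK} obtained parts of prescribed sizes under a connectivity bound which is linear in $t$. Gir\~ao and Letzter~\cite{GL} proved that connectivity $O(kt)$ suffices in Thomassen's problem, and Jian, Gao and Zhou~\cite{JGZ} recently reduced this to $100(kt+1)$. For two parts of prescribed sizes, both at least $n/m$, Qi~\cite{Qi} proved the bound $O(m(k+\log m))$.

Our aim is a simple proof of Theorem~\ref{KOT theorem}. We derive it from a statement which involves neither $k$ nor the sizes of the parts. Call $W\subseteq V(T)$ a \textit{backbone} of $T$ if $T[W']$ is strongly connected for every $W'$ with $W\subseteq W'\subseteq V(T)$. This is a directed analogue of a connected dominating set; for the relation between packings of such sets and connectivity in graphs, see~\cite{CGK}.

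\begin{theorem}\label{backbone theorem}
For every integer $r\geq 2$, the vertex set of every strongly $10^5r\log r$-connected tournament can be partitioned into $r$ backbones.
\end{theorem}

A union of $k$ disjoint backbones is strongly $k$-connected, and in a partition into many backbones most of them are small. So Theorem~\ref{KOT theorem} follows at once. In fact it follows with connectivity $2\cdot 10^5km\log(2km)$, and with (ii) for all $R\subseteq V(T)$. The order $r\log r$ in Theorem~\ref{backbone theorem} cannot be improved (see the end of Section~\ref{main section}). For Thomassen's problem itself we obtain $O(kt\log(kt))$, which is weaker than the bounds of~\cite{GL,JGZ} by a logarithmic factor.

The proofs in~\cite{GL,JGZ,KK,KOT,Qi} all start from small almost dominating sets, and then have to look after the vertices which these sets miss. Those in~\cite{KOT,Qi} also rely on the theorem that highly connected tournaments are highly linked. We need neither ingredient, and we never have to track $k$-connectivity or the sizes of the parts. The only theorems quoted in the proof of Theorem~\ref{KOT theorem} are Menger's theorem and the Chernoff bound.

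Several of the ideas that we do use come from earlier work. Joining vertices of low out-degree to vertices of low in-degree by disjoint paths goes back to~\cite{KLOP,KOT}. Gir\~ao and Letzter~\cite[Claim 4.2]{GL} controlled neighbourhoods by minimising the total length of such paths; see also the non-separating paths in~\cite{KKO}. The closest argument to ours is that of Jian, Gao and Zhou~\cite{JGZ}, which also combines a minimal family of paths, a selection of paths by linear algebra and a random partition. Our Lemma~\ref{halving} is a variant of their Lemma~2.6, and our Claim~1 is an analogue of the degree estimates in their Claim~1. They prove those estimates by means of Egerv\'ary's weighted matching theorem, and they rebuild the long paths using a second family of paths. Here one spare starting vertex takes the place of the first step and a median order takes the place of the second. Orderings of this kind were applied to connectivity in~\cite{KKKS}, and colourings which split the out-neighbourhoods of a tournament were studied in~\cite{ABB}.

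\subsection{Partitions into cycles of prescribed lengths}
Song~\cite{Song} asked how much connectivity guarantees a partition of a tournament into $t$ cycles of given lengths. K\"uhn, Osthus and Townsend deduced from Theorem~\ref{KOT theorem} that $10^{10}t^4\log t$ is enough. Backbones shorten this deduction too.

\begin{theorem}\label{cycle theorem}
Suppose that $t\geq 2$, that $T$ is a strongly $10^5t\log t$-connected tournament, and that $L_1,\dots,L_t\geq 3$ are integers with sum $|V(T)|$. Then $T$ has disjoint cycles $C_1,\dots,C_t$ such that each $C_j$ has length $L_j$.
\end{theorem}

We include this for the sake of its proof, since Kang and Kim~\cite{KK} have established the linear bound $10^{50}t$.

Section~\ref{tools} collects the few tools that we need. Theorem~\ref{backbone theorem} is proved in Section~\ref{main section}, and Theorems~\ref{KOT theorem} and~\ref{cycle theorem} are derived from it in Section~\ref{consequences}.

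\section{Notation and tools}\label{tools}

Logarithms are to base $2$, and $[r]:=\{1,\dots,r\}$. Paths, walks and cycles are directed, and their \textit{length} is their number of edges. A single vertex counts as a path. A path \textit{from $X$ to $Y$} has its first vertex in $X$ and its last vertex in $Y$; its other vertices form its \textit{interior}. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$. In a strongly $K$-connected tournament both have size at least $K$. By counting edges, a non-empty tournament in which all out-degrees are at least $a$ has more than $2a$ vertices.

We use Menger's theorem in the following form: if $T$ is strongly $M$-connected and $X,Y\subseteq V(T)$ are (possibly intersecting) sets of size at least $M$, then there are $M$ disjoint paths from $X$ to $Y$. The Chernoff bound states that if $Z$ is a binomial random variable with mean $\mu$ and $0<\varepsilon<1$, then
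\[
\mathbb{P}(Z\geq(1+\varepsilon)\mu)\leq e^{-\varepsilon^2\mu/3}
\qquad\text{and}\qquad
\mathbb{P}(Z\leq(1-\varepsilon)\mu)\leq e^{-\varepsilon^2\mu/2}.
\]

The next proposition is the basic property of median orders (see~\cite{HT}).

\begin{proposition}\label{median}
The vertices of any tournament can be ordered so that each vertex sends edges to at least half of the vertices after it and receives edges from at least half of the vertices before it.
\end{proposition}
\begin{proof}
Take an order with as many forward edges as possible. If a vertex violated the first or the second condition, then moving it to the end or to the front, respectively, would increase their number.
\end{proof}

The following variant of~\cite[Lemma 2.6]{JGZ} is proved by standard rounding, in the manner of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{halving}
Let $U_1,\dots,U_M$ be disjoint sets and let $A_1,\dots,A_s$ be finite sets. Then there is a set $I\subseteq[M]$ with $|I|\geq M/2-s$ such that $\bigcup_{i\in I}U_i$ contains at most half of each $A_j$.
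\end{lemma}
\begin{proof}
Consider the polytope of all $\xi\in[0,1]^M$ such that $\sum_i\xi_i|U_i\cap A_j|\leq|A_j|/2$ for every $j\in[s]$. It contains $(1/2,\dots,1/2)$, so it has an extreme point $\xi$ with $\sum_i\xi_i\geq M/2$. At least $M$ of the defining inequalities are tight at $\xi$, so all but at most $s$ coordinates of $\xi$ equal $0$ or $1$. Take $I:=\{i:\xi_i=1\}$.
\end{proof}

\section{Proof of Theorem~\ref{backbone theorem}}\label{main section}

The idea is a variation on the classical fact that a vertex of minimum out-degree in a tournament can be reached from every vertex. The vertices which cannot reach a given vertex $x$ all lie in $N^+(x)$, and no edge leaves the set that they form. If this set is non-empty, its size is therefore more than twice the minimum out-degree. So $x$ can be reached from everywhere as soon as its out-degree is at most twice the minimum, and this factor of two leaves room for the errors of a random colouring. We therefore build each backbone from a random set and one path, which leads from a vertex of low out-degree to a vertex of low in-degree.

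The difficulty is that the paths may be long, and so may use up the neighbourhood of some vertex. Claim~1 shows that for a shortest family of paths this can only happen to the vertices of a small set $Q$. Claim~2 deals with $Q$ by discarding most of the paths.

\begin{proof}[Proof of Theorem~\ref{backbone theorem}]
Let $T$ be the given tournament, and put $d:=\lceil 20r\log r\rceil$ and $M:=20d$. Then $T$ is strongly $2000d$-connected, so all in- and out-degrees are at least $2000d$. Let $X$ be a set of $M+1$ vertices of smallest out-degree, and let $\alpha$ be the largest out-degree of a vertex in $X$. Thus every vertex outside $X$ has out-degree at least $\alpha$. Define $Y$ and $\beta$ in the same way using in-degrees. (The sets $X$ and $Y$ may intersect.)

By Menger's theorem there are disjoint paths $P_1,\dots,P_M$ from $X$ to $Y$. Choose them with as few vertices in total as possible, and let $P_i$ lead from $x_i$ to $y_i$. Write $X=\{x_0,x_1,\dots,x_M\}$ and $Y=\{y_0,y_1,\dots,y_M\}$. By minimality, neither $x_0$ nor $y_0$ lies on any of the paths. We split $V(T)$ into three sets:
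\begin{itemize}
\item $Q$ consists of $x_0$, $y_0$ and the first five and last five vertices of each $P_i$ (all of $P_i$ if it has at most ten vertices);
\item $D$ consists of all other vertices of $P_1,\dots,P_M$;
\item $H:=V(T)\setminus(Q\cup D)$.
\end{itemize}
Then $X\cup Y\subseteq Q$ and
\begin{equation}\label{size of Q}
|Q|\leq 10M+2\leq 202d\leq\min\{\alpha,\beta\}/9.
\end{equation}
Order $Q$ by applying Proposition~\ref{median} to $T[Q]$. Reversing all edges, together with this order, interchanges the roles of $X,\alpha$ and $Y,\beta$. So each argument about out-neighbours below has a counterpart for in-neighbours.

\claim{1}{Every vertex outside $Q$ has at least $8\alpha/9$ out-neighbours in $H$ and at least $8\beta/9$ in-neighbours in $H$.}
We first observe that
\begin{equation}\label{no shortcut}
\text{$T[\{x_0\}\cup H\cup D]$ has no walk of length at most $4$ from $x_0$ to $D$.}
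\end{equation}
Indeed, a shortest such walk would be a path with interior in $H$, ending at a vertex $p\in D$ of some $P_i$. It has at most four vertices before $p$, and these avoid $P_1,\dots,P_M$. But $P_i$ has at least five vertices before $p$. Substituting the former for the latter contradicts minimality.

By~\eqref{no shortcut}, $x_0$ has no out-neighbour in $D$. Its out-degree exceeds $|Q|$, so it has an out-neighbour $w\in H$. Let $F:=N^+(w)\cap H$.

Now consider any $v\notin Q$. If $v$ has no out-neighbour in $D$, then it has at least $\alpha-|Q|\geq 8\alpha/9$ out-neighbours in $H$. By~\eqref{no shortcut} this applies to $w$, so $|F|\geq 8\alpha/9$. Suppose instead that $v$ has an out-neighbour $p\in D$. Then $v\notin F$, and no $u\in F$ sends an edge to $v$, since otherwise $x_0wvp$ or $x_0wuvp$ would contradict~\eqref{no shortcut}. Hence $F\subseteq N^+(v)$. The statement about in-neighbours follows by symmetry.

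\medskip
For $z\in Q$, call an out-neighbour of $z$ \textit{useful} if it lies outside $Q$ or comes after $z$ in the order of $Q$. Call an in-neighbour of $z$ \textit{useful} if it lies outside $Q$ or comes before~$z$.

\claim{2}{The paths can be numbered so that every $z\in Q$ has at least $d$ useful out-neighbours and at least $d$ useful in-neighbours which lie on none of $P_1,\dots,P_r$.}
Apply Lemma~\ref{halving} to $V(P_1),\dots,V(P_M)$ and the following $8d$ sets: $N^+(z)\setminus Q$ for the last $4d$ vertices $z$ of $Q$, and $N^-(z)\setminus Q$ for the first $4d$ vertices $z$ of $Q$. Since $M/2-8d=2d\geq r$, we may assume that $P_1,\dots,P_r$ together cover at most half of each of these sets. Each set has size at least $2000d-|Q|\geq 2d$, so the last $4d$ vertices of $Q$ have the required out-neighbours. Any other $z\in Q$ has at least $4d$ vertices after it, and so has at least $2d$ useful out-neighbours in $Q$. At most $10r\leq d$ of these lie on $P_1,\dots,P_r$. In-neighbours are counted in the same way.

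\claim{3}{There is a partition $W_1,\dots,W_r$ of $V(T)$ such that, for every $i\in[r]$, we have $V(P_i)\subseteq W_i$ and
\begin{enumerate}[{\rm (a)}]
\item $x_i$ has at most $4\alpha/(3r)$ out-neighbours in $H\cap W_i$,
\item every $v\in N^+(x_i)\setminus Q$ has at least $2\alpha/(3r)$ out-neighbours in $H\cap W_i$,
\item every $z\in Q$ has a useful out-neighbour in $W_i$,
\end{enumerate}
and such that the same holds with $y_i$, $\beta$ and in-neighbours in place of $x_i$, $\alpha$ and out-neighbours.}
Put $V(P_i)$ into $W_i$ for each $i\in[r]$. Put every other vertex, including those of $P_{r+1},\dots,P_M$, into one of the $r$ sets independently and uniformly at random.

Fix $i\in[r]$. As $|N^+(x_i)|\leq\alpha$, the Chernoff bound with $\varepsilon=1/3$ shows that (a) fails with probability at most $e^{-\alpha/(27r)}$. By Claim~1 and the Chernoff bound with $\varepsilon=1/4$, each of the at most $\alpha$ vertices in (b) fails with probability at most $e^{-\alpha/(36r)}$. By Claim~2, each of the at most $202d$ vertices in (c) fails with probability at most $(1-1/r)^d\leq e^{-d/r}$.

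For $\lambda\geq 20\log r$ we have $\lambda e^{-\lambda/2}\leq 20e^{-10}<10^{-3}$ and $e^{-\lambda/2}\leq r^{-2}$, and so $\lambda e^{-\lambda}<1/(1000r^2)$. Applying this with $\lambda=\alpha/(36r)$ and with $\lambda=d/r$, we see that one of (a)--(c) fails with probability at most
\[
2\alpha e^{-\alpha/(36r)}+202d\,e^{-d/r}\leq\frac{72r+202r}{1000r^2}<\frac{1}{2r}.
\]
The same bound holds for in-neighbours. A union bound over the two directions and the $r$ values of $i$ proves the claim.

\claim{4}{Each $W_i$ is a backbone.}
Let $B$ be the set of vertices of $T$ from which there is no path to $x_i$ with interior in $W_i$. Then $B\subseteq N^+(x_i)$, and
\begin{equation}\label{closed}
N^+(v)\cap W_i\subseteq B\quad\text{for every }v\in B.
\end{equation}
By (b) and~\eqref{closed}, every vertex of $B\setminus Q$ has at least $2\alpha/(3r)$ out-neighbours in $B':=B\cap H\cap W_i$. So if $B\setminus Q\neq\emptyset$, then $T[B']$ is a non-empty tournament in which all out-degrees are at least $2\alpha/(3r)$. This gives $|B'|>4\alpha/(3r)$, contrary to (a). Hence $B\subseteq Q$. If $B$ were non-empty, then by (c) and~\eqref{closed} its last vertex in the order of $Q$ would have a useful out-neighbour in $B$, which is impossible. So $B=\emptyset$.

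Thus every vertex $u$ of $T$ has a path to $x_i$ with interior in $W_i$. By symmetry, every vertex $v$ can be reached from $y_i$ by a path with interior in $W_i$. Together with $P_i$, these two paths form a walk from $u$ to $v$ in $T[W_i\cup\{u,v\}]$. So every superset of $W_i$ induces a strongly connected tournament. This proves Claim~4 and the theorem.
\end{proof}

To see that connectivity of order $r\log r$ is necessary, consider a random tournament on $n$ vertices, as in~\cite{Erdos} and~\cite[Section 2.4]{Qi}. By the Chernoff bound, with probability $1-o(1)$ every ordered pair of distinct vertices is joined by at least $n/5$ paths of length two, and then the tournament is strongly $\lfloor n/5\rfloor$-connected. The probability that some set of $\lfloor(\log n)/2\rfloor$ vertices has no common out-neighbour is at most $n^{\log n}(1-n^{-1/2})^{n-\log n}=o(1)$. A set with a common out-neighbour is not a backbone, so with probability $1-o(1)$ there are fewer than $2n/\log n$ disjoint backbones.

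\section{Highly connected subtournaments and vertex-disjoint cycles}\label{consequences}

It remains to derive the two consequences of Theorem~\ref{backbone theorem} stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{KOT theorem}]
Since $t\geq 2$, we have
\[
10^7k^6t^2m\log(ktm)\geq 2\cdot 10^5km\log(2km).
\]
So Theorem~\ref{backbone theorem} gives a partition of $V(T)$ into $2km$ backbones. Fewer than $km$ of them have more than $n/(km)$ vertices. Choose $kt\leq km$ of the others, split them into $t$ groups of $k$, and let $V_j$ be the union of the $j$th group. Then (i) holds.

For (ii), let $R\subseteq V(T)$ be any set with $|V_j\cup R|>k$, and let $S$ be a set of fewer than $k$ vertices. Then $S$ misses one of the $k$ backbones forming $V_j$. So $(V_j\cup R)\setminus S$ contains a backbone, and hence induces a strongly connected tournament.
\end{proof}

For Theorem~\ref{cycle theorem} we use Moon's theorem~\cite{Moon}, which implies that a strongly connected tournament on $n\geq 3$ vertices has cycles of all lengths $3,\dots,n$. For two cycles, the argument below appears in~\cite[Section 2]{KK}.

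\begin{proof}[Proof of Theorem~\ref{cycle theorem}]
Partition $V(T)$ into backbones $W_1,\dots,W_t$. For each $j$ with $|W_j|\geq L_j$, choose a cycle $C_j$ of length $L_j$ in $T[W_j]$. Since $\sum_j|W_j|=\sum_jL_j$, the vertices left over from these sets can be distributed among the other sets $W_j$ so as to bring each of them up to size exactly $L_j$. Each enlarged set induces a strongly connected tournament, and we let $C_j$ be a Hamilton cycle of it.
\end{proof}

\end{document}
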